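\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Third-order logarithms in the density expansion for the mobility of electrons in Helium gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density expansion for the electron mobility in the three-dimensional quantum Lorentz model is known through second order. We determine all nonanalytic terms at third order. With $\chi$ the dimensionless gas density, the leading one is a squared logarithm, $-(\pi^{5/2}/64)\chi^3\ln^2\chi$. It is followed by $-1.037\,\chi^3\ln\chi$, whose coefficient we also obtain in closed form. The squared logarithm is due to coherent backscattering between two pairs of scatterers. Consequences for time-of-flight experiments are discussed.
\end{abstract}
\maketitle

The transport coefficients of a dilute gas, unlike its pressure, are not power series in the density \cite{DC}. Collision sequences that return a particle to a scatterer it has met before make one of the virial coefficients diverge. When the divergence is cut off at the mean free path, a logarithm of the density remains, both in classical \cite{DC,vLW} and in quantum \cite{LN} systems. In three dimensions the first logarithm occurs at second order relative to the Boltzmann result. Little is known about what follows it, although any measurement of the logarithm relies on an estimate of the next terms.

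The theory has been taken furthest for electrons drifting through Helium gas \cite{Schwarz}. These are modeled as independent particles among static, uncorrelated scatterers of density $n$ and scattering length $a_s$, with mean free path $l=1/4\pi na_s^2$. At temperature $T=1/k_B\beta$ the expansion parameter is $\chi=\lambda/\pi l$, where $\lambda=(2\pi^2\hbar^2\beta/m)^{1/2}$. We take the limit $a_s/\lambda\to0$ at fixed $\chi$, as in the earlier work. The scatterers then act as a Gaussian white-noise potential.

The diagrammatic expansion for this model was set up in Ref.~\cite{KD} and evaluated in Ref.~\cite{KB}. Wysokinski, Park, Belitz, and Kirkpatrick completed the second order \cite{WPBK1,WPBK2}. For the zero-temperature conductivity at Fermi wave number $k_F$, with $\gamma=1/2k_Fl$, the result is
\begin{subequations}\label{known}
\begin{equation}
\sigma/\sigma_B=1+\sigma_1\gamma+\sigma_{2log}\gamma^2\ln\gamma+\sigma_2\gamma^2+\Delta\sigma ,
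\end{equation}
where $\sigma_B\propto k_F^2l$ is the Boltzmann value, $\sigma_1=-4\pi/3$, $\sigma_{2log}=(\pi^2-4)/2$, and $\sigma_2=4\ln(Q/k_F)+3.22\dots$, with $Q\sim1/a_s$ an ultraviolet cutoff. For the mobility it is
\begin{equation}
\mu/\mu_B=1-\frac{\pi^{3/2}}{6}\chi+\mu_{2log}\chi^2\ln\chi+\mu_2\chi^2+\Delta\mu ,
\end{equation}
\end{subequations}
with $\mu_{2log}=(\pi^2-4)/32$ and $\mu_2=0.236\dots$\,. The linear term agrees with experiment \cite{Adams}.

References \cite{WPBK1,WPBK2} left both the form and the size of $\Delta\mu=o(\chi^2)$ open, and represented it by an assumed error band $\pm2\sqrt\pi\mu_2\chi^3$. Later work has treated two dimensions \cite{EBP}, the mean free paths of classical waves through the first logarithm \cite{EBW}, and the long-time tails \cite{KB24}. We are not aware of any result for $\Delta\sigma$ or $\Delta\mu$. In this Letter we calculate both, up to the nonlogarithmic term at third order.

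We use the impurity diagram technique in position space, where each impurity line is a point that the electron visits twice. The calculation is given in full in the appendices. Its structure is as follows.
(1) Diagrams can be grouped according to the graph formed by the electron lines. All positions of the current vertices on a graph are then treated together (Appendix A).
(2) Rings of double lines give the known logarithm, but no logarithm at third order (Appendix B). However, the first-order corrections to the lifetime and to the current vertex multiply the known logarithm by $1+2\sigma_1\gamma$.
(3) One further graph produces logarithms at third order. It is a tetrahedron with two opposite edges doubled (Appendix C).
(4) Every other graph contributes $O(\gamma^3)$ (Appendix D).
As a check, the same rules reproduce the published value of $\sigma_2$ exactly (Appendix E).

We find, at fixed $Q/k_F$,
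\begin{subequations}\label{sig3}
\begin{equation}
\Delta\sigma=\sigma_{3,2}\,\gamma^3\ln^2\gamma+\sigma_{3,1}\,\gamma^3\ln\gamma+O(\gamma^3),
\end{equation}
with
\begin{align}
\sigma_{3,2}&=-\pi^2,\\
\sigma_{3,1}&=2\pi^2(1+3\ln2)-24\pi G_C-\frac{4\pi}{3}(\pi^2-1)=-45.43 ,
\end{align}
\end{subequations}
where $G_C=0.91596\dots$ is Catalan's constant.

Squared logarithms are familiar from the two-dimensional classical Lorentz gas \cite{vLW}, where they occur at twice the order of the first logarithm. Here that would be fourth order. The squared logarithm appears one order earlier for the following reason. The known logarithm comes from triangular closed paths with sizes between $1/k_F$ and $l$. Suppose that one corner of the triangle is a close pair of scatterers. Interference then multiplies the scattering rate by $1+\pi\gamma/[2\sin(\alpha/2)]$, where $\alpha$ is the angle from the backward direction. This is the wing of the coherent backscattering cone. Its average over solid angle is finite. However, the angles of the triangles are distributed as $d\alpha$ rather than $\sin\alpha\,d\alpha$, and so the wing produces a second logarithm.

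We now turn to the mobility of nondegenerate electrons. It is given by \cite{WPBK1}
\begin{equation}\label{KG}
\mu=\beta\int d\epsilon\,e^{-\beta\epsilon}\sigma(\epsilon)\Big/e\int d\epsilon\,e^{-\beta\epsilon}N(\epsilon),
\end{equation}
with $N(\epsilon)$ the density of states. The cutoff $Q$ only shifts the zero of energy, and cancels in this ratio. The denominator is the averaged partition function. Its perturbation series involves retarded propagators only, and therefore contains no $\ln\chi$. It also has no term linear in $\chi$ \cite{WPBK1}, so it does not affect the logarithms at third order.

In the numerator we put $y=\beta\epsilon$, so that $\gamma=\chi/4\sqrt y$ and the normalized weight is $ye^{-y}dy$. The region $y\lesssim\chi^2$, where the expansion fails and $\sigma\lesssim e^2/\hbar l$, matters only at fourth order. We need
\begin{equation}
\langle\gamma^3\ln^j\gamma\rangle=\frac{\chi^3}{64}\int_0^\infty\frac{dy}{\sqrt y}\,e^{-y}\Bigl(\ln\frac{\chi}{4}-\frac12\ln y\Bigr)^j .
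\end{equation}
With the weight $y^{-1/2}e^{-y}$, the mean of $\ln y$ is $-C-2\ln2$, where $C$ is Euler's constant. Hence
\begin{subequations}\label{mu3}
\begin{equation}
\Delta\mu=\mu_{3,2}\,\chi^3\ln^2\chi+\mu_{3,1}\,\chi^3\ln\chi+O(\chi^3),
\end{equation}
with
\begin{align}
\mu_{3,2}&=-\pi^{5/2}/64=-0.2733,\\
\mu_{3,1}&=\frac{\sqrt\pi}{64}\Bigl[\pi^2(2+8\ln2-C)-24\pi G_C-\frac{4\pi}{3}(\pi^2-1)\Bigr]=-1.037 .
\end{align}
\end{subequations}

Reference \cite{WPBK1} proposed to measure $f(\chi)=(\mu/\mu_B-1+\pi^{3/2}\chi/6)/\chi^2$ in the window $0.1<\chi<0.2$. Through third order we now have
\begin{equation}
f(\chi)=\mu_{2log}\ln\chi+\mu_2+\chi\,[\,b(\chi)+\mu_3\,],\qquad b(\chi)=\mu_{3,2}\ln^2\chi+\mu_{3,1}\ln\chi ,
\end{equation}
where $\mu_3$ is a single unknown number. Three conclusions follow.
(1) As $\chi\to0$, the correction eventually leaves any band proportional to $\chi$, and it is negative.
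(2) The function $b$ happens to have its maximum inside the proposed window. It equals $0.94$, $0.98$, and $0.96$ at $\chi=0.1$, $0.15$, and $0.2$. Replacing it by a constant changes $f$ by less than $0.005$ there. This supports the neglect of the $\chi$ dependence of the third-order coefficient in Ref.~\cite{WPBK1}.
(3) The value of $b$ in the window exceeds the assumed half-width $2\sqrt\pi\mu_2=0.84$. The band of Ref.~\cite{WPBK1} holds only if $-1.8\lesssim\mu_3\lesssim-0.15$. It is therefore safer to treat $\mu_3$ as a fit parameter.

These results have the following limitations.
(1) We have not calculated $\mu_3$.
(2) The derivation is an asymptotic analysis of perturbation theory, by stationary phase and power counting, of the same kind as that behind Eqs.~(\ref{known}). Graphs are estimated one at a time. For their infinite ladder sums we rely on the standard fact that diffusion poles are integrable in three dimensions. We do not claim a mathematical theorem about the summed series.
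(3) Terms of order $\chi a_s/\lambda$, correlations between the atoms, and atomic motion lie outside the model, and an experiment must control them separately.

In summary, the density expansion for the quantum Lorentz model continues beyond second order with a term $\chi^3\ln^2\chi$ and a term $\chi^3\ln\chi$. We have obtained both coefficients in closed form, which reduces the undetermined part of the mobility from $o(\chi^2)$ to $O(\chi^3)$.

\appendix
\setcounter{secnumdepth}{1}

\section{Diagram rules and dressing}

We set $\hbar^2/2m=1$ and $\eta=1/2l$. Each impurity line carries a factor $g=8\pi\eta$. In the self-consistent Born approximation, the averaged resolvents $(H-k_F^2\mp i0)^{-1}$ are $G_+=1/(p^2-\kappa^2)$ and $G_-=G_+^*$. Here $\kappa=k+i\eta$ and $k^2=k_F^2-\eta^2$, and a constant has been absorbed in the zero of energy. The difference between $k$ and $k_F$ does not affect Eqs.~(\ref{sig3}), and we write $\gamma=\eta/k$ from now on. In position space $G_\pm=h_\pm/4\pi$, and $i\mathbf pG_+G_-$ becomes $\nabla S/g$, where
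\begin{equation}
h_\pm(r)=\frac{e^{\pm ikr-\eta r}}{r},\qquad S(r)=\frac{h_+-h_-}{2ik}=e^{-\eta r}\,\frac{\sin kr}{kr}.
\end{equation}

The Kubo formula reads $\sigma/\sigma_B=(g/k_F^2)\,{\rm Re}\,(K_{+-}-K_{++})$. Here $K_{+\pm}$ is the averaged trace per volume of two momentum operators and two resolvents. Diagrams for $K_{++}$ depend on $\kappa$ alone, and contain no $\ln\gamma$. Let $\mathcal G_\pm$ be the full averaged propagators, $\mathbf J=\mathbf p\,\mathcal G_+\mathcal G_-$, and $U$ the irreducible vertex. Then
\begin{equation}\label{BS}
K_{+-}=(\mathbf p,\mathbf J)+(\mathbf J,U\mathbf J)+(U\mathbf J,\mathcal G_+\mathcal G_-U\mathbf J)+\dots
\end{equation}

A diagram for the second term is a closed loop that visits each of $N$ points twice. Two of its edges, $e$ and $e'$, are marked by current vertices. One arc between the marks is retarded (R) and the other is advanced (A). The edges form a four-valent graph that cannot be disconnected by cutting two edges. The case $N=1$ vanishes by parity. With Born propagators, a diagram contributes to $\sigma/\sigma_B$ the amount
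\begin{equation}\label{rule}
-\frac1{k^2}\Bigl(\frac{\eta}{2\pi}\Bigr)^{N-1}\int d\mathbf x_2\cdots d\mathbf x_N\;\nabla S(\mathbf r_e)\cdot\nabla S(\mathbf r_{e'})\prod_{\rm R}h_+\prod_{\rm A}h_- ,
\end{equation}
where the edge vectors $\mathbf r_e$ point along the loop.

The graph with $N=2$ has four parallel edges. For $N\ge3$ we call two parallel edges a double bond, and a cycle of double bonds a ring. The only graph with $N=3$ is a ring, the triangle. For $N=4$ there are the ring and the tetrahedron with two opposite edges doubled.

We next determine the effect of the full propagators and of the iteration in Eq.~(\ref{BS}). The self-energy beyond the Born approximation depends only on $p$ and $\kappa$. It is regular near $p=k$, since its first branch point is at $p=3\kappa$. Thus $(\mathbf p,\mathbf J)$ contains no $\ln\gamma$. The leading part of this self-energy is $g^2G_+^3(r)$, whose imaginary part at $p=k$ is
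\[
4\eta^2\int_0^\infty dr\,\frac{\sin3kr\,\sin kr}{kr^2}=2\pi\eta^2 .
\]
To relative order $\gamma$, dressing therefore just replaces $\eta$ in the propagators by $\eta(1+\pi\gamma)$. This multiplies each marked edge by $1-\pi\gamma$.

The three diagrams with $N=2$ add up to
\begin{equation}\label{two}
-\frac{\eta}{2\pi k^2}\int d\mathbf r\,(\nabla S)^2\,(h_+h_--h_+^2-h_-^2)=-\frac{\pi}{3}\gamma+O(\gamma^2).
\end{equation}
Here we used $\int_0^\infty j_1^2\,dx=\pi/6$ and $\int_0^\infty j_1^2\cos2x\,dx=0$, with $j_1$ the spherical Bessel function. The nonoscillating part of the integrand is $(\eta+1/r)^2e^{-4\eta r}/k^2r^4$, so the first logarithm in Eq.~(\ref{two}) is of order $\gamma^4$. This remains true after dressing, since it holds for any value of the damping.

For the same graph, $U\mathbf J$ is proportional to $(h_+h_--h_+^2-h_-^2)\nabla S$. The component of this function with phase $e^{ikr}$ is $(i/k)(\eta+1/r)h_+^2h_-\hat{\mathbf r}$. It is smaller by a factor of order $1/kr$ than the individual terms. Its Fourier transform thus has no kink at $p=k$, and the iteration of this graph gives no logarithm at third order. Acting on the current at $p=k$, the graph multiplies it by $-\pi\gamma/3$, according to Eq.~(\ref{two}).

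Each of the two marks of any other diagram therefore acquires a factor $1-\pi\gamma-\pi\gamma/3=1+\sigma_1\gamma$. The remaining effect of dressing, the change in the damping, does not alter the coefficient of the leading logarithm. Iterations with two graphs that both have $N\ge3$ are of fourth order. Dressing and iteration thus contribute
\begin{equation}\label{red}
2\sigma_1\sigma_{2log}\,\gamma^3\ln\gamma=-\frac{4\pi}{3}(\pi^2-4)\,\gamma^3\ln\gamma .
\end{equation}
It remains to evaluate Eq.~(\ref{rule}) for $N\ge3$.

\section{Rings}

A ring is an integral over one wave vector $\mathbf q$ of a product of Fourier transforms of double bonds. We denote the transforms of $h_+h_-$, $h_+^2$, $h_+\nabla S$, and $(\nabla S)^2$ by $M$, $A$, $i\hat{\mathbf q}v$, and $D$. They are
\begin{subequations}\label{bubbles}
\begin{align}
M&=\frac{4\pi}{q}\arctan\frac{q}{2\eta},\qquad A=\frac{2\pi i}{q}\ln\frac{2\kappa+q}{2\kappa-q},\\
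v&=-\frac{iq}{4k}(A-M)-\frac{2\pi-\eta M}{q},\\
D&=\frac{k^2-\eta^2-q^2/2}{4k^2}\,(2M-A-A^*)+\frac{\eta}{2ik}(A-A^*).
\end{align}
\end{subequations}
The last two follow from $h_+\nabla h_-=\frac12\nabla(h_+h_-)-ik\hat{\mathbf r}h_+h_-$ and $(\nabla S)^2=\frac12\nabla^2S^2-S\nabla^2S$. Nonanalyticities in $\eta$ can come only from $q\to0$ and from $q\to2k$. The latter source is important in two dimensions \cite{EBP}.

For $q\ll k$ the product of $N$ bonds is a series in $1/k$. Its $j$th term is $k^{-j}$ times a homogeneous function of $q$ and $\eta$ of degree $j-N$. The sum over diagrams is real, while $k\to-k$ takes each diagram to its complex conjugate. Hence only even $j$ occur. Because of the prefactor in Eq.~(\ref{rule}), a logarithm from the $j$th term is of order $\gamma^{2+j}\ln\gamma$. There is thus none at third order.

For $N\ge4$ the term $j=0$ converges at large $q$ and gives a constant times $\gamma^2$. The singularities at $2k$ are integrable, so the region $q\gtrsim k$ contributes $O(\gamma^{N-1})$. This disposes of the rings with $N\ge4$.

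For the triangle, the loop visits the points in the cyclic order 123123 (five placements of the marks) or 123132 (fifteen placements). The contribution is $-(\gamma^2/8\pi^4)\int dq\,q^2(\mathcal T_1+\mathcal T_2)$, where, respectively,
\begin{subequations}\label{tri}
\begin{align}
\mathcal T_1&=DM^2-2\,{\rm Re}\,[v^2(M+A)],\\
\mathcal T_2&=-D(A^2+|A|^2+A^{*2})+2|v|^2(M+A+A^*)-2\,{\rm Re}\,[v^2(M+2A)] .
\end{align}
\end{subequations}
For $\eta\ll q\ll k$ the sum tends to $4\pi^4(\pi^2-4)/q^3$, which gives $\sigma_{2log}$.

Near $q=2k$, terms that contain only $A$ or only $A^*$ are regular at $\eta=0$, because the contour can be moved away from the branch point. The terms that contain both add up to
\begin{equation}
\frac{4k^2-q^2}{8k^2}\,|A|^2(A+A^*-M)+O(\eta).
\end{equation}
The prefactor vanishes at $q=2k$. The region $|q-2k|\sim\eta$ therefore contributes only at order $\gamma^4$, up to logarithms. So the triangle has no logarithm at third order either.

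\section{The tetrahedron}

Let 12 and 34 be the double bonds, and let $4R$ be the total length of the eight edges. The derivative of $e^{-\eta r}$ in $\nabla S$ contributes $O(\gamma^3)$, by the absolute estimate at the start of Appendix D, and we drop it. The sum of all diagrams on this graph then has the form
\begin{equation}\label{Fdef}
\gamma^3\int_0^\infty\frac{dR}{R}\,e^{-4\eta R}F(kR).
\end{equation}
The logarithms are determined by the nonoscillating part of $F(x)$ at large $x$. The integral over shapes at fixed $R$ is proportional to $F(x)/x$. We must therefore find all regions where that integral is of order $1/x$. The procedure is in the spirit of the expansion by regions \cite{BS}.

{\it Regions.} Split each marked edge into its $h_+$ and $h_-$ parts. The phase is then $k\sum c_{ij}r_{ij}$, where $c_{12},c_{34}\in\{0,\pm2\}$ and the other $c_{ij}$ are $\pm1$.

Suppose first that all distances are of order $R$. If $c_{12}=0$, the gradient of the phase with respect to $\mathbf x_1$ is at least of order $k\theta$, where $\theta$ is the angular distance of vertex 1 from the line 34. The same holds for vertex 2. If $c_{12}=\pm2$, we displace $\mathbf x_1$ along the line 12. The derivative of the phase is $k(\pm2\pm\cos\theta_3\pm\cos\theta_4)$, where $\theta_j$ is the angle between the lines 12 and $1j$. It vanishes only for four collinear points, and at a distance $\theta$ from such a zero it is $k\theta^2$ times a smooth nonvanishing function of the displacement. In both cases, integration by parts confines the integral to within $\theta\sim x^{-1/2}$ of the collinear configurations. These have codimension four. The contribution is of order $x^{-2}$, and negligible.

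Next, let some of the vertices form a cluster of diameter $\rho\ll R$. By Eq.~(\ref{degree}) below, its weight is $\rho/R$ for a double bond, and $(\rho/R)^2$ for any other pair or for a triple. The transverse oscillation of a single edge leaving the smallest cluster supplies a factor $1/k\rho$. This factor is $R/k\rho\rho'$ if the edge ends in a second cluster of diameter $\rho'$. The product is $1/x$ times positive powers of the ratios of scales, except that short double bonds carry no such power. Two regions therefore remain, with one or with both double bonds short.

{\it One short double bond.} The close pair and the other two vertices form a large triangle with two edges on each side. If any side is RR or AA, stationarity forces the triangle to be flat. That costs another factor $1/x$, of which the small-angle singularities found below restore at most $x^{1/2}$. So every side is RA. It follows that both changes between R and A occur at the same corner, which we call the marked corner. Let $\alpha$ be its angle, and $\alpha'$ a second angle. The measure of triangles with sides $r_i$ is
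\begin{equation}
\frac{d\mathbf r_1\,d\mathbf r_2}{r_1^2r_2^2r_3^2}=8\pi^2\,\frac{dr_1dr_2dr_3}{r_1r_2r_3}=8\pi^2\,\frac{dR}{R}\,d\alpha\,d\alpha',\qquad\alpha+\alpha'<\pi .
\end{equation}

Let $\mathbf m$ and $\mathbf m'$ be the unit vectors along the two sides that leave a corner of angle $\alpha$. We define
\begin{equation}
\mathbf u=\mathbf m-\mathbf m',\quad\mathbf w=\mathbf m+\mathbf m',\quad u_\alpha=2\sin\frac\alpha2,\quad w_\alpha=2\cos\frac\alpha2 .
\end{equation}
Within the pair we measure lengths in units of $1/k$, set $\eta=0$, and write $s=\sin r/r$. The two points of the pair are at $0$ and $\mathbf r$.

The loop passes through the marked corner twice. We orient both passages from R to A, which cancels the minus sign in Eq.~(\ref{rule}). On a long edge, $\nabla S\simeq\hat{\mathbf r}(h_++h_-)/2$. Consider a passage that enters by the side $\mathbf m$ and leaves by the side $\mathbf m'$, and sum over the positions of its mark. For the sequences of visits $(0)$, $(0,\mathbf r)$, and $(\mathbf r,0,\mathbf r)$, the amplitudes are
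\begin{subequations}
\begin{align}
\mathbf X_1&=\tfrac12(\mathbf m'-\mathbf m),\\
\mathbf X_2&=e^{i\mathbf m'\cdot\mathbf r}\bigl[\nabla s+\tfrac12(\mathbf m'h_+-\mathbf mh_-)\bigr],\\
\mathbf X_3&=e^{i(\mathbf m'-\mathbf m)\cdot\mathbf r}\bigl[2is\nabla s+\tfrac12(\mathbf m'h_+^2-\mathbf mh_-^2)\bigr].
\end{align}
\end{subequations}
The two passages either go through the corner, $(\mathbf m,\mathbf m')$ and $(\mathbf m',\mathbf m)$, or they both turn back, $(\mathbf m,\mathbf m)$ and $(\mathbf m',\mathbf m')$.

If the marked corner is a single point, the product of the amplitudes is $W=-u_\alpha^2/4$ in the first case and zero in the second. This is the known angular weight of ballistic weak localization \cite{DKG}. By Eq.~(\ref{rule}), a triangle of weight $W$ contributes $2\gamma^2\int(dR/R)\,d\alpha\,d\alpha'\,W$. With $W=-u_\alpha^2/4$ this gives $\sigma_{2log}$ once more.

Replacing a corner by a pair adds a factor $(\gamma/2\pi)\int d\mathbf r$. For $0<p<2$ we have
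\begin{equation}
\int d\mathbf r\,e^{i\mathbf p\cdot\mathbf r}\bigl\{h_+h_-,\ h_+^2+h_-^2,\ s^2\bigr\}=\Bigl\{\frac{2\pi^2}{p},\ 0,\ \frac{\pi^2}{p}\Bigr\}.
\end{equation}
Under the same integral, integration by parts gives $s\nabla s\to-i\mathbf p\,s^2/2$ and $(\nabla s)^2\to(1-p^2/2)s^2$. There are four cases.

(i) The pair is at one of the two unmarked corners, with angle $\alpha'$. If the R and A lines visit its points in opposite order, the integral is $\int e^{i\mathbf u\cdot\mathbf r}h_+h_-=2\pi^2/u_{\alpha'}$. If one of them makes three visits, it is $\int e^{i\mathbf w\cdot\mathbf r}(h_+^2+h_-^2)=0$. Visits in the same order belong to the ring. The two corners together give $-\pi^2u_\alpha^2/u_{\alpha'}$.

(ii) The pair is at the marked corner, and the passages go through with three visits and one visit. The two assignments give
\[
2\int d\mathbf r\,e^{-i\mathbf u\cdot\mathbf r}\Bigl[i\mathbf u\cdot s\nabla s-\frac{u^2}{8}(h_+^2+h_-^2)\Bigr]=-\pi^2u_\alpha .
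\]

(iii) The passages go through with two visits each. Visits in opposite order belong to the ring. Visits in the same order give
\[
\int d\mathbf r\,e^{i\mathbf w\cdot\mathbf r}\Bigl[(\nabla s)^2+i\mathbf w\cdot s\nabla s+\frac{\cos\alpha}{4}(h_+^2+h_-^2)-\frac12h_+h_-\Bigr]=0 .
\]

(iv) The passages turn back. Then $\mathbf X_1=0$ and $\mathbf X_2=e^{i\mathbf m\cdot\mathbf r}(\nabla s+i\mathbf ms)$. Visits in the same and in opposite order give, respectively,
\begin{align*}
\int d\mathbf r\,e^{i\mathbf w\cdot\mathbf r}\bigl[(\nabla s)^2+i\mathbf w\cdot s\nabla s-s^2\cos\alpha\bigr]&=\frac{\pi^2u_\alpha^2}{2w_\alpha},\\
-\int d\mathbf r\,e^{i\mathbf u\cdot\mathbf r}\bigl[(\nabla s)^2+i\mathbf u\cdot s\nabla s+s^2\cos\alpha\bigr]&=-\frac{\pi^2w_\alpha^2}{2u_\alpha}.
\end{align*}

Case (iv) is a memory effect, in which the electron returns to a fluctuation of the scattering rate \cite{Wilke,KB24}. Its angular dependence can be checked classically. The rate for a momentum transfer $\mathbf t$ is proportional to $|V(\mathbf t)|^2$, with $V$ the random potential, and its fluctuations are correlated for $\mathbf t'=\pm\mathbf t$. With $\mathbf t=\mathbf m-\hat{\mathbf n}$ and $\mathbf t'=-\mathbf m'-\hat{\mathbf n}'$, the correlation of the friction forces is proportional to
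\[
\int d\hat{\mathbf n}\,d\hat{\mathbf n}'\;\mathbf t\cdot\mathbf t'\,[\delta(\mathbf t-\mathbf t')+\delta(\mathbf t+\mathbf t')]=2\pi\Bigl(\frac{u^2}{2w}-\frac{w^2}{2u}\Bigr),
\]
in agreement with (iv).

Collecting the four cases, this region contributes to $F$ the amount
\begin{equation}\label{F1int}
F_1=\pi\int d\alpha\,d\alpha'\Bigl[-\frac{u_\alpha^2}{u_{\alpha'}}-u_\alpha+\frac{u_\alpha^2}{2w_\alpha}-\frac{w_\alpha^2}{2u_\alpha}\Bigr].
\end{equation}
The first term diverges at $\alpha'=0$, and the last at $\alpha=0$. In both limits the other double bond becomes short as well. We cut off these angles at $\delta$, where $x^{-1/2}\ll\delta\ll1$. Using
\[
\int_\delta^\pi\frac{d\alpha}{\sin(\alpha/2)}\simeq2\ln\frac4\delta,\qquad\int_0^\pi\frac{\alpha\,d\alpha}{\sin(\alpha/2)}=8G_C,\qquad\int_0^\pi\alpha\sin\frac\alpha2\,d\alpha=4 ,
\]
we find for the four integrals in Eq.~(\ref{F1int}), in order,
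\[
-2\pi\ln\frac4\delta+8G_C+4,\qquad8-4\pi,\qquad8G_C-4,\qquad-2\pi\ln\frac4\delta+8G_C+2\pi-4 .
\]
Hence
\begin{equation}\label{F1}
F_1=-4\pi^2\ln(4/\delta)+24\pi G_C+4\pi-2\pi^2 .
\end{equation}

{\it Two short double bonds.} Let the two pairs be a distance $R$ apart. Let their internal vectors be $\mathbf r$ and $\mathbf r'$, with components $\boldsymbol\rho$ and $\boldsymbol\rho'$ transverse to the common axis. The region excluded from Eq.~(\ref{F1}) is $\rho,\rho'<\delta R$. Only the configuration responsible for the two divergences matters here, since the others are integrable at small angles. In it, the edges 13 and 24 are of one type and the edges 14 and 23 are of the other. The phase is, up to its sign,
\[
k(r_{14}+r_{23}-r_{13}-r_{24})\simeq k\,\boldsymbol\rho\cdot\boldsymbol\rho'/R .
\]
By case (iv) with $\mathbf m=\mathbf m'$, the marked pair has the weight $-(\nabla s)^2-s^2\simeq-1/r^2$. The other pair has the weight $1/r'^2$. The longitudinal integrations turn these into $-\pi/\rho$ and $\pi/\rho'$. Equation~(\ref{rule}) then gives
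\begin{align}
F_2&=-\frac{k}{(2\pi)^3}\,\frac{4\pi}{R}\,\pi^2\,(2\pi)^2\int_0^{\delta R}\!d\rho\int_0^{\delta R}\!d\rho'\,J_0(k\rho\rho'/R)\nonumber\\
&=-2\pi^2\int_0^{\delta^2x}dt\,J_0(t)\ln\frac{\delta^2x}{t}\simeq-2\pi^2\bigl[\ln(2\delta^2x)+C\bigr].
\end{align}
In the last step we used $\int_0^\infty J_0(t)\,dt=1$ and $\int_0^\infty J_0(t)\ln t\,dt=-C-\ln2$.

{\it Result.} The cutoff $\delta$ cancels between $F_1$ and $F_2$, as it must. The neglected terms vanish as powers of $\delta$ and of $1/\delta^2x$, up to logarithms. With $\delta=x^{-1/4}$, they decay as a power of $x$. Thus
\begin{equation}
F(x)\simeq-2\pi^2\bigl[\ln(32x)+C\bigr]+24\pi G_C+4\pi-2\pi^2 .
\end{equation}
Put $L=\ln(4\gamma)+C$. Up to bounded terms,
\[
\int_1^\infty\frac{dx}{x}\,e^{-4\gamma x}=-L,\qquad\int_1^\infty\frac{dx}{x}\,e^{-4\gamma x}\ln x=\frac{L^2}{2}.
\]
Euler's constant drops out of the logarithmic terms, and Eq.~(\ref{Fdef}) becomes
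\begin{equation}
-\pi^2\gamma^3\ln^2\gamma+\bigl[2\pi^2(1+3\ln2)-24\pi G_C-4\pi\bigr]\gamma^3\ln\gamma+O(\gamma^3).
\end{equation}
Adding Eq.~(\ref{red}), we obtain Eqs.~(\ref{sig3}).

\section{The remaining graphs}

Every edge in Eq.~(\ref{rule}) is bounded by a constant times $e^{-\eta r}/r$. Consider a proper subset of $\nu\ge2$ vertices, joined to the rest by $E$ edges. Here $E$ is even and at least four. When the subset shrinks to a diameter $\rho$, its weight is $\rho^\omega$, with degree
\begin{equation}\label{degree}
\omega=3(\nu-1)-\tfrac12(4\nu-E)=\nu-3+E/2\ge\nu-1 .
\end{equation}
The degree of the whole graph is $N-3$. For $N\ge4$ the integral is therefore absolutely convergent \cite{Weinberg} and of order $\eta^{3-N}$ at most. The diagram is then $O(\gamma^2)$. We now show that for $N\ge5$, and for any graph other than a ring, oscillations gain a further factor $\gamma$ without a logarithm.

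{\it Graphs with a double bond.} Choose a maximal chain of $j$ double bonds. One end $\mathbf x$ is joined by single edges to two distinct vertices $\mathbf y_1,\mathbf y_2$ outside the chain. The other end is joined similarly to $\mathbf y_3,\mathbf y_4$. All the functions in Eqs.~(\ref{bubbles}) are bounded by a constant times
\[
\Omega(q)=\frac{1}{q+\eta}\Bigl[1+\ln\Bigl(1+\frac{k}{|q-2k|+\eta}\Bigr)\Bigr]\lesssim\frac1\eta .
\]
The transform of the chain is thus $O(\eta^{1-j}\Omega)$. Let $\psi(\mathbf x)$ be the product of the two single edges at $\mathbf x$, and let $d=|\mathbf y_1-\mathbf y_2|$ and $d'=|\mathbf y_3-\mathbf y_4|$. By the Cauchy--Schwarz inequality, the integral over the vertices of the chain is bounded by $\eta^{1-j}\mathcal N(d)\mathcal N(d')$, where $\mathcal N^2=\int d\mathbf q\,\Omega\,|\hat\psi|^2$.

For $kd\gg1$, $\psi$ consists of waves with local wave number $k|\mathbf m_1\pm\mathbf m_2|$, where $\mathbf m_i$ is the direction from $\mathbf y_i$ to $\mathbf x$. Stationary phase gives
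\begin{equation}\label{norm}
\mathcal N^2\sim\int d\mathbf x\,|\psi|^2\,\Omega\bigl(k|\mathbf m_1\pm\mathbf m_2|\bigr)\lesssim\frac{1+|\ln\eta d|}{kd}.
\end{equation}
To see the last step, note that the singularities of $\Omega$ on the axis through $\mathbf y_1$ and $\mathbf y_2$ are integrable. Distances $r\sim d$ therefore contribute $1/kd$. For $d\ll r\ll l$ we have $|\psi|^2\sim r^{-4}$ and $|\mathbf m_1-\mathbf m_2|\sim d/r$, which gives the logarithm. For $kd\lesssim1$ the bound (\ref{norm}) follows by taking absolute values, which yields $\mathcal N^2\lesssim1+|\ln\eta d|$.

The rest of the graph has $N'=N-j-1$ vertices. It is connected, since otherwise two edges would disconnect the full graph. We integrate it in absolute value, with the extra factor $(dd')^{-1/2}$ and the logarithms of $\eta d$ and $\eta d'$. Its overall degree is $N'-2$. The extra factor lowers the degree of a subset by at most one. By Eq.~(\ref{degree}), the degree can reach zero only if $\{\mathbf y_1,\mathbf y_2\}=\{\mathbf y_3,\mathbf y_4\}$ is a double bond, that is, if $N'=2$.

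For $N'\ge3$ the integral therefore converges. It is $O(\eta^{1-j}k^{-1}\eta^{2-N'})=O(\eta^{4-N}/k)$, so the diagram is $O(\gamma^3)$. If $N'=2$ and $j\ge2$, we choose the double bond $\mathbf y_1\mathbf y_2$ as the chain instead, and the same conclusion follows. The only exception is $N'=2$, $j=1$, which is the tetrahedron. For it the bound is $O(\gamma^3\ln^2\gamma)$, in accord with Appendix C.

{\it Graphs without a double bond.} Choose any edge. Its Fourier transform is $O(1/k\eta)$, whether or not it is marked. The integral over its two ends is thus bounded by $\|\psi\|_2\|\psi'\|_2/k\eta$, where $\psi$ and $\psi'$ are the products of the other three edges at each end. Each norm grows as $\rho^{-1/2}$ when two of the three neighbors come within a distance $\rho$, and as $\rho^{-3/2}$ when all three do.

The rest of the graph is again connected. A pair in it has $\omega\ge2$ and loses at most $1$. A larger subset has $\omega\ge3$, and it loses at most $2$ unless it contains all the neighbors of both ends. In that case it loses $3$, and it either has $E\ge10$ or is the whole remainder. All proper subsets therefore converge. The overall degree is $N-5$. For $N\ge6$ the integral is again $O(\eta^{4-N}/k)$.

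For $N=5$ we divide the chosen edge into dyadic ranges of its length $r$. The transform of each piece is $O(r/k)$. If $r$ exceeds the diameter $d$ of the set of neighbors, one of the two norms is reduced by $(d/r)^{3/2}$. Summing over the pieces replaces $1/k\eta$ by $d/k$. The overall degree becomes $1$, and this graph is $O(\gamma^3)$ as well.

{\it Ladder sums.} Summing over the length of a chain produces a diffusion pole, which is integrable. Corrections to the damping and to the scattering rate would separately produce a double pole, but they cancel by particle conservation \cite{VW}. At the order needed here this can be seen directly. By case (i) of Appendix C, the scattering rate is multiplied by $1+\pi\gamma/u_\alpha$. The average of this factor over solid angle is $1+\pi\gamma$, which is precisely the correction to the damping found in Appendix A.

\section{Check of the second-order coefficient}

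The rules above provide an independent calculation of $\sigma_2$, which we record as a check. We regularize by $\int dr\,e^{-cr}/r\to\ln(Q/c)$, a convention that reproduces the density of states of Ref.~\cite{WPBK1}. That reference defines three integrals,
\begin{align*}
I_1&=\int_0^1\frac{dx}{x}\ln^2\frac{1-x}{1+x}=\frac72\zeta(3),\qquad I_2=\int_0^1dx\,x\ln^2\frac{1-x}{1+x}=4\ln2,\\
I_3&=\frac4\pi\int_0^\infty\frac{dx}{x^2}\,\frac{(\arctan x)^4}{1-x^{-1}\arctan x}.
\end{align*}
The contributions to $\sigma_2$ are:
\begin{center}
\begin{tabular}{ll}
$(\mathbf p,\mathbf J)$, self-energy through third order\quad & $4\ln(Q/k_F)+\pi^2+4-8\ln2-2I_1$\\
Eq.~(\ref{two}) with dressed lines & $2\pi^2/3+6-4\ln2$\\
its first iteration & $\pi^2/9$\\
triangle, Eqs.~(\ref{tri}) & $-\pi^2/2-2+4\ln2+I_1$\\
rings with $N\ge4$ & $\pi^2/4-2\ln2-I_3$\\
conversion from $k$ to $k_F$ & $-1$
\end{tabular}
\end{center}
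Their sum is
\[
\sigma_2=4\ln(Q/k_F)+\frac{55}{36}\pi^2+7-10\ln2-I_1-I_3 .
\]
Since $I_2=4\ln2$, this is identical to the result of Refs.~\cite{WPBK1,WPBK2}.

\end{document}
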